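\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\step}[1]{\par\vspace*{0.15cm}{\bf #1}\par\vspace*{0.1cm}}

\begin{document}

\centerline{\sc Mean field games with local coupling:}

\centerline{\sc smooth equilibria in dimensions three and four}

\vskip 4 ex
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} We prove that second order mean field games with a nondecreasing local coupling of arbitrary power growth and a strictly convex Hamiltonian of at most quadratic growth have smooth equilibria on every time interval in dimensions $d\le 4$. For these Hamiltonians and dimensions this confirms a conjecture stated by Cirant and Goffi, which was known for $d\le 2$. In higher dimensions the known range of exponents is enlarged. The proof rests on estimates for the time derivatives of the solution and on an analysis of the solution near the initial time.

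\vskip 2 ex

\section{\sc Introduction}

Let $T>0$, let $m_0$ be a probability density on the torus $\T=\R^d/\mathbb{Z}^d$, and let $L$, $f$, $u_T$ be given functions. This paper deals with the equilibrium problem {\bf (P)}: find a curve of probability measures $\mu_t=m(t,x)\,dx$ and a Borel vector field $v$ such that

1) the pair $(v,\mu)$ satisfies the Fokker--Planck--Kolmogorov equation
$$
\partial_t\mu_t=\Delta\mu_t-\dv(v\mu_t),\qquad \mu_0=m_0\,dx,
$$

2) among all pairs $(\widetilde v,\sigma)$ satisfying the same equation and initial condition, it minimizes
$$
J_m(\widetilde v,\sigma)=\int_0^T\!\!\int_{\T}\bigl(L(x,\widetilde v(t,x))+f(m(t,x))\bigr)\,\sigma_t(dx)\,dt+\int_{\T}u_T\,d\sigma_T .
$$

The coupling is local: a player pays for the density of the population at his own position. If $L(x,v)=\sup_p(-v\cdot p-H(x,p))$, then smooth equilibria have the form $v=-H_p(x,\nabla u)$, where
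\begin{equation}\label{mfg}
\left\{
\begin{aligned}
&-\partial_tu-\Delta u+H(x,\nabla u)=f(m),\\
&\partial_tm-\Delta m-\dv\bigl(mH_p(x,\nabla u)\bigr)=0,\\
&m(0,\cdot)=m_0,\qquad u(T,\cdot)=u_T .
\end{aligned}\right.
\end{equation}
Suppose that $H$ grows like $|p|^\gamma$, where $1<\gamma\le2$, and that $f$ is nondecreasing and grows like $m^\alpha$. Theorem~\ref{th1} below states that for $d\le4$ the system \eqref{mfg} has a smooth solution for every $\alpha>0$ and every $T>0$. No smallness condition is imposed.

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. For data that depend continuously on the measure in a weak topology, the existence of equilibria is known in great generality. Lacker \cite{Lacker} obtained it by means of controlled martingale problems. Shaposhnikov and Shatilovich \cite{SS}, from whom we take the formulation {\bf (P)}, used Fokker--Planck--Kolmogorov equations and Lyapunov functions and admitted rapidly growing coefficients. These theorems produce a Borel feedback and do not apply to local couplings. For nondecreasing local couplings, weak solutions were constructed by Porretta \cite{Por} and by Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT}. That leaves the basic question of whether the density of the equilibrium is bounded and its feedback is smooth.

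For $H=|p|^2/2$ the answer is positive in every dimension, thanks to the Hopf--Cole transformation \cite{CLLP}. This tool is lost already for $H=h(x)|p|^2$ and for anisotropic quadratic forms. For general Hamiltonians, smooth solutions were obtained under upper bounds on $\alpha$ by Gomes, Pimentel and S\'anchez-Morgado \cite{GPS}. The best result known to us is due to Cirant and Goffi \cite[Theorem 1.4]{CG}. It has no restriction on $\alpha$ for $d\le2$. For $d\ge3$ and $1+1/(d+1)<\gamma\le2$ it requires
\begin{equation}\label{CGrange}
\alpha<\frac{\gamma'}{d-2}\cdot\frac{d}{d+2-\gamma'},\qquad \gamma'=\frac{\gamma}{\gamma-1}.
\end{equation}
For $\gamma=2$ this means $\alpha<2$ in dimension three and $\alpha<1$ in dimension four. The conjecture that no restriction on $\alpha$ is needed is stated in \cite{CG} right after that theorem. The stationary system is better understood, see \cite{CGell} and the recent papers \cite{Goffi}, \cite{Kong}. For $\gamma=2$, elliptic maximal regularity applies to it when $(d-4)\alpha<2$. We reach the same range for the evolution problem.

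The bound \eqref{CGrange} comes from the second order estimate of Lasry and Lions, which is obtained by differentiating \eqref{mfg} in $x$ and controls $\iint f'(m)|\nabla m|^2$. We differentiate in $t$ and control $\iint f'(m)|\partial_tm|^2$. In parabolic scaling one time derivative counts as two space derivatives, and this accounts for the gain of two dimensions. Estimates of time derivatives are known for first order games \cite{PS}, \cite{GMST}, where time and space scale alike. Two further arguments are needed in our case.

The first concerns the initial time. The identity for the time derivatives contains a term at $t=0$ that has no sign and has critical order. To absorb it we prove that, in every dimension, $f(m)$ satisfies a subcritical Morrey estimate on cylinders based at $t=0$ (Lemma~\ref{layer}). The second argument turns the integral estimate into bounds at each fixed time. It uses the two functionals
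$$
\int_{\T}\frac{|\partial_tm|^2}{m}\,dx\qquad\hbox{and}\qquad \int_{\T}\frac{|\partial_tu|^2}{u}\,m\,dx ,
$$
where $u$ is normalized to be positive. The former is estimated forward in time and the latter backward. After that the system can be treated at each time as a stationary one.

Several tools are borrowed. Bounding $u$ from above by averaging over a spreading family of paths is a device used in \cite{Card}, and related integrability estimates for $u$ are proved in \cite{CGPT}. The proof of Lemma~\ref{init} is a variant of the pointwise interpolation of \cite{MS}. The calculus for $D^2\log m$ in Lemma~\ref{fixed} is standard in the theory of Fisher information, see \cite{GST}.

Section 2 contains the assumptions, the statements and examples. Section 3 collects the lemmas, and in Section 4 they are combined to prove the main results.

\section{\sc Main results}

We write $\jb{p}=(1+|p|^2)^{1/2}$ and denote the norm of $L^q(\T)$ by $\|\cdot\|_q$. Integrals without limits are taken over $\T$ or over $(0,T)\times\T$. Fix numbers $\alpha>0$, $1<\gamma\le2$ and $K\ge1$.

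\vspace*{0.2cm}

{\bf (H1) (Hamiltonian)} The function $H$ belongs to $C^\infty(\T\times\R^d)$ and
$$
K^{-1}\jb{p}^{\gamma-2}I\le H_{pp}\le K\jb{p}^{\gamma-2}I,\qquad
|H_{xp}|\le K\jb{p}^{\gamma-1},\qquad |H_{xx}|\le K\jb{p}^{\gamma}.
$$

{\bf (H2) (Coupling)} The function $f$ belongs to $C[0,\infty)\cap C^\infty(0,\infty)$ and
$$
0\le sf'(s)\le K(1+s^\alpha)\quad\hbox{for } s>0,\qquad
sf'(s)\ge K^{-1}s^\alpha\quad\hbox{for } s\ge1 .
$$

{\bf (H3) (Initial and terminal data)} The functions $m_0$ and $u_T$ belong to $C^\infty(\T)$, $m_0>0$ and $\int m_0=1$.

\begin{theorem}\label{th1}
Let {\rm (H1), (H2), (H3)} hold and let $T>0$. If $d\le4$, then for every $\alpha>0$ the system \eqref{mfg} has a unique classical solution. This solution belongs to $C^\infty([0,T]\times\T)$ and $m>0$. The same is true in any dimension provided that
\begin{equation}\label{range}
(d-4)\alpha<2\qquad\hbox{or}\qquad (d-1-\gamma')\alpha<\gamma' .
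\end{equation}
\end{theorem}

In the problem {\bf (P)} we admit all weakly continuous curves of probability measures $\sigma_t$ and all Borel fields $\widetilde v\in L^{\gamma'}(\sigma_t\,dt)$, the equation being understood in the sense of distributions. An equilibrium is required to have a Borel density $m$ and a finite cost $J_m(v,\mu)$.

\begin{corollary}\label{cor1}
Under the assumptions of Theorem~\ref{th1}, the problem {\bf (P)} has exactly one solution, up to changes on null sets. Its density $m$ and its feedback $v$ are smooth on $[0,T]\times\T$. The measure $\mu_t$ is the law of the strong solution to
$$
dX_t=v(t,X_t)\,dt+\sqrt2\,dW_t,\qquad {\rm Law}(X_0)=m_0\,dx .
$$
\end{corollary}

Theorem~\ref{th1} is derived from the following a priori estimates. By the \emph{data} we mean $d$, $\alpha$, $\gamma$, $K$, $T$ and upper bounds for $|f(0)|$, $|f(1)|$, $|H(x,0)|$, $|H_p(x,0)|$, $1/m_0$, $\|m_0\|_{C^2}$ and $\|u_T\|_{C^4}$. For a smooth solution put
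\begin{align*}
\cQ(t)&=\int \Bigl(f'(m)|\partial_tm|^2+m\,H_{pp}\nabla\partial_tu\cdot\nabla\partial_tu\Bigr),\\
\cS(t)&=\int \Bigl(f'(m)|\nabla m|^2+m\jb{\nabla u}^{\gamma-2}|D^2u|^2\Bigr).
\end{align*}
Here and below $H$ and its derivatives are evaluated at $(x,\nabla u(t,x))$ unless other arguments are shown.

\begin{theorem}\label{th2}
Let {\rm (H1), (H2), (H3)} hold and let $(u,m)$ be a smooth solution to \eqref{mfg}. There is a constant $C$, depending only on the data, with the following properties.

{\rm (i)} For all $d$ and $\alpha$,
$$
\int_0^T\bigl(\cQ(t)+\cS(t)\bigr)\,dt+\sup_{t}\int\frac{|\partial_tm|^2}{m}+\int f'(m(T))|\nabla m(T)|^2\le C .
$$

{\rm (ii)} If $(d-4)\alpha<2$, then
$$
\sup_t\Bigl(\cS(t)+\int m|\partial_tu|^2+\|f(m(t))\|_{2+1/\alpha}\Bigr)\le C .
$$
\end{theorem}

\begin{example}\rm
Suppose that, as in \cite{SS}, the drift of a player is $b(x)+Q(x)a$, where $a$ is the control. Let the running cost be $|a|^2/2+V(x)+m^\alpha$. Then
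$$
H(x,p)=\tfrac12|Q(x)^{\top}p|^2-b(x)\cdot p-V(x).
$$
If $b$, $Q$, $V$ are smooth and $QQ^\top$ is positive definite, then (H1) holds with $\gamma=2$. The equilibrium is therefore smooth for all $\alpha$ when $d\le4$, and for $\alpha<2/(d-4)$ when $d\ge5$. The bound \eqref{CGrange} gives $\alpha<2/(d-2)$.
\end{example}

\begin{example}\rm
Let $H(x,p)=h(x)(1+|p|^2)^{\gamma/2}-V(x)$ with smooth $V$ and $h>0$, and let $f(m)=m^\alpha$. Theorem~\ref{th1} applies to all $\alpha$ as soon as $d\le\max\{4,1+\gamma'\}$.
\end{example}

\begin{remark}\rm
Condition \eqref{CGrange} can be written as $\bigl(d-\gamma'+2(\gamma'-2)/d\bigr)\alpha<\gamma'$, so the range \eqref{range} is strictly larger. We make no assertion about $\gamma>2$ or about exponents outside \eqref{range} when $d\ge5$. The proof uses the positivity of $m_0$ and the fact that $H$ and $f$ do not depend on $t$.
\end{remark}

\section{\sc Auxiliary results}

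Throughout this section (H1), (H2), (H3) hold and $(u,m)$ is a smooth solution to \eqref{mfg}. Thus $m>0$ and $\int m(t)=1$. No relation between $d$ and $\alpha$ is assumed. The letters $C$ and $c$ denote positive constants depending only on the data, unless stated otherwise.

\begin{remark}\label{norm}\rm
By (H1) and Taylor's formula, $|H|\le C\jb p^\gamma$ and $|H_p|\le C\jb p^{\gamma-1}$, while both $H$ and $p\cdot H_p-H$ are bounded below by $c\jb p^\gamma-C$. Adding constants to $H$, $f$ and $u_T$ changes $u$ by an affine function of $t$ and does not change $m$. Hence we may assume that
$$
H\ge c\jb p^\gamma,\qquad \tfrac12f(0)+p\cdot H_p-H\ge c\jb p^\gamma,\qquad f\ge1,\qquad u_T\ge1 .
$$
Then $c(1+s^\alpha)\le f(s)\le C(1+s^\alpha)$ and $sf'(s)\le Cf(s)$. Set
$$
F=f(m),\qquad e=m\bigl(F+\jb{\nabla u}^\gamma\bigr),\qquad q_0=1+1/\alpha .
$$
We have $m^{1+\alpha}+m|H_p|^{\gamma'}\le Ce$ and $F^{q_0}\le C(1+e)$. Define
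$$
\cL\phi=-\partial_t\phi-\Delta\phi+H_p\cdot\nabla\phi,\qquad
\cL^*\rho=\partial_t\rho-\Delta\rho-\dv(\rho H_p).
$$
Then $\cL^*m=0$ and
\begin{equation}\label{dual}
\frac{d}{dt}\int\phi\rho=\int\bigl(\phi\,\cL^*\rho-\rho\,\cL\phi\bigr).
\end{equation}
Moreover,
\begin{equation}\label{Lu}
\cL u=F+\nabla u\cdot H_p-H\ge c\bigl(F+\jb{\nabla u}^\gamma\bigr),
\end{equation}
so $u\ge1$ by the maximum principle.
\end{remark}

\begin{remark}\label{sob}\rm
Let $g=\max\{m,1\}^{(1+\alpha)/2}$. By (H2), $|\nabla g|^2\le Cf'(m)|\nabla m|^2$ and $|\partial_tg|^2\le Cf'(m)|\partial_tm|^2$. Since $\int m=1$, at each time the set $\{g>k\}$, $k\ge1$, has measure at most $k^{-2/(1+\alpha)}$. Therefore, if $q\ge q_0$ is finite and $(d-2)q\le dq_0$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{sob1}
\|F\|_q^{q_0}\le C\|g\|_{2q/q_0}^2\le C(q)\Bigl(1+\int f'(m)|\nabla m|^2\Bigr).
\end{equation}
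Using this with some $q>q_0$, together with H\"older's inequality on $\{g>k\}$ for large $k$, we get for every $\varepsilon>0$
\begin{equation}\label{sob2}
\int g^2\le\varepsilon\int f'(m)|\nabla m|^2+C(\varepsilon).
\end{equation}
\end{remark}

\begin{remark}\label{heat}\rm
Functions on $\T$ are identified with periodic functions on $\R^d$, and balls $B(x,\varrho)$ are taken in $\R^d$. The mean of $\phi$ over a set $E$ is denoted by $[\phi]_E$. Put $A_\varrho\phi(x)=[\phi]_{B(x,\varrho)}$ and $P_s=e^{s\Delta}$. These operators are averages of translations, so they commute. Comparing kernels, we have on nonnegative functions
$$
A_{\sqrt s}\le CP_s,\qquad P_s\le CP_{2s}A_{\sqrt s},\qquad P_{s'}\le CP_s\quad(s/2\le s'\le s).
$$
Also $|\nabla P_s\phi|\le Cs^{-1/2}P_{2s}|\phi|$. For bounded $s$ and $q\le q_1$, the norm of $P_s\colon L^q\to L^{q_1}$ is at most $Cs^{-\frac d2(1/q-1/q_1)}$. Duhamel's formula reads
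\begin{equation}\label{duh}
u(t)=P_\tau u(t+\tau)+\int_0^\tau P_s(F-H)(t+s)\,ds,\qquad 0\le\tau\le T-t .
\end{equation}
Since $H\ge0$, it implies
\begin{equation}\label{upper}
u(t)\le C+\int_0^{T-t}P_sF(t+s)\,ds .
\end{equation}
\end{remark}

We start with the usual energy estimate.

\begin{lemma}\label{energy}
One has $\iint(e+F)+\int u(0)\le C$.
\end{lemma}
\begin{proof}
By \eqref{dual}, \eqref{Lu} and \eqref{upper},
$$
c\iint e\le\int m_0u(0)\le C\int u(0)\le C+C\iint F\le C+C\Bigl(\iint e\Bigr)^{1/q_0},
$$
and $q_0>1$.
\end{proof}

The size of $F$ that is critical for the Hamilton--Jacobi equation on a parabolic cylinder of duration $\tau$ is $\tau^{-\gamma'/2}$. The next lemma shows that near $t=0$ the averages of $F$ are smaller by a power of $\tau$. The reason is that the averages of $m$ are still bounded there.

\begin{lemma}\label{layer}
There is $\delta\in(0,1)$, depending only on $d$, $\alpha$, $\gamma$, such that
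$$
\int_0^\tau P_\tau F(s)(x)\,ds\le C\tau^{1-\gamma'/2+\delta},\qquad x\in\T,\quad 0<\tau\le T .
$$
\end{lemma}
\begin{proof}
Choose $\varepsilon\in(0,1/2)$ and $\delta\in(0,1)$ such that
\begin{equation}\label{eps}
\bigl(\gamma'/2+\varepsilon(\gamma'+d)\bigr)/q_0\le\gamma'/2-\delta .
\end{equation}
Since $\gamma/\gamma'=\gamma-1$, we can also choose $\kappa\in(1/\gamma,1)$ and $\nu\in(0,1-1/q_0)$ such that
\begin{equation}\label{kdef}
k:=\frac{1-\nu}{\kappa}\Bigl(\frac1{\gamma'}+\frac{q_0}d\Bigr)>\gamma-1 .
\end{equation}

\step{I. (A continuity argument)}

For $\Lambda\ge1$ define a speed $w$ and a radius $r$ by
$$
w(\tau)=\Lambda\tau^{-1/2-\varepsilon},\qquad r(\tau)=\tau w(\tau),
$$
and put
$$
N(\Lambda)=\sup_{x\in\R^d,\ 0<\tau\le T}w(\tau)^{-\gamma'}\,[e]_{(0,\tau)\times B(x,r(\tau))} .
$$
The function $e$ is bounded, so $N$ is continuous and tends to zero as $\Lambda\to\infty$. We shall find $\Lambda_0$, depending only on the data, such that
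\begin{equation}\label{claim}
\Lambda\ge\Lambda_0\ \hbox{ and }\ N(\Lambda)\le1\qquad\hbox{imply}\qquad N(\Lambda)\le1/2 .
\end{equation}
It will follow that $N(\Lambda_0)\le1$.

Assume that $N(\Lambda)\le1$. Take $\Lambda$ so large that $r(T/2)\ge1$ and that $w(\sigma)\ge1$, $r(\sigma)^2\ge\sigma$ for $\sigma\le2T$. In steps I--IV the constants do not depend on $\Lambda$. Extend $e$ and $F$ by zero for $t>T$. A covering argument gives
\begin{equation}\label{hyp}
[e+F^{q_0}]_{(0,3\sigma)\times B(x,\varrho)}\le Cw(\sigma)^{\gamma'}\qquad\hbox{if }\ 0<\sigma\le2T,\ \varrho\ge r(\sigma).
\end{equation}
By Lemma~\ref{energy}, the values $\tau\ge T/2$ contribute at most $C\Lambda^{-\gamma'}$ to $N(\Lambda)$. So fix $\tau<T/2$ and $x_0\in\R^d$, and write
\begin{gather*}
w=w(\tau),\qquad r=r(\tau),\qquad U=\tau w^{\gamma'},\qquad \eta=w^{-\gamma'/(1+\alpha)},\\
Z=(0,2\tau)\times B(x_0,2r).
\end{gather*}
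Then $\tau w^{\gamma'/q_0}=\eta U$, $U\ge c\Lambda^{\gamma'}$ and $\eta\le C\Lambda^{-\gamma'/(1+\alpha)}$.

Let $\zeta(x)=\exp(-\jb{(x-x_0)/r})$. Using $|H_p|\le w+w^{1-\gamma'}|H_p|^{\gamma'}$ and $r^2\ge\tau$, we get from the equation for $m$
$$
\frac d{dt}\int_{\R^d}m\zeta\le\frac C\tau\int_{\R^d}m\zeta+\frac CU\int_{\R^d}e\zeta .
$$
By \eqref{hyp}, the integral of the last term over $(0,2\tau)$ is at most $Cr^d$. Since $m_0$ is bounded, Gronwall's inequality yields
\begin{equation}\label{mass}
[m]_Z\le C .
\end{equation}

\step{II. (An upper bound for $u$)}

For $\theta>0$ let $\varrho(\sigma)=\theta r\,(\sigma/\tau)^\kappa$ if $\sigma\le\tau$, and $\varrho(\sigma)=\theta\,\sigma w(\sigma)$ if $\sigma\ge\tau$. Since $(1-\kappa)\gamma'<1<(1/2+\varepsilon)\gamma'$, we have
$$
\int_0^\infty|\varrho'(\sigma)|^{\gamma'}d\sigma\le C\theta^{\gamma'}U .
$$
For $|\xi|\le1$, the derivative of the function $\sigma\mapsto P_\sigma u(t+\sigma)(x+\varrho(\sigma)\xi)$ is the value at $x+\varrho(\sigma)\xi$ of
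$$
P_\sigma\bigl(H-F+\varrho'(\sigma)\xi\cdot\nabla u\bigr)(t+\sigma)\ge-P_\sigma F(t+\sigma)-C|\varrho'(\sigma)|^{\gamma'} .
$$
Integrate over $\sigma\in(0,T-t)$, average over $\xi$, and split the integral at the points $\sigma_j=2^j\tau$, $j\in\mathbb Z$. For $0\le t\le2\tau$ this gives
\begin{gather*}
u(t)\le\max u_T+C\theta^{\gamma'}U+C\sum_{j\colon\sigma_j\le2T}W_j(t),\\
W_j(t)=\int_0^{\sigma_j}P_{\sigma_j}A_{\varrho(\sigma_j)}F(t+\sigma)\,d\sigma .
\end{gather*}
By H\"older's inequality and \eqref{hyp},
$$
\sum_{j\ge1,\ \sigma_j\le2T}W_j\le C(1+\theta^{-1})^{d}\sum_{j\ge1,\ \sigma_j\le2T}\sigma_jw(\sigma_j)^{\gamma'/q_0}
\le C(1+\theta^{-1})^d\Lambda^{-\gamma'/(1+\alpha)}U .
$$
For $j\le0$ we have three estimates:
\begin{gather}
W_j\le C\eta U\,2^{j(1-1/q_0)}\bigl(1+\theta^{-1}2^{-j\kappa}\bigr)^{d/q_0},\label{W1}\\
[W_j(0)]_{B(x_0,2r)}\le C\eta U\,2^{j(1-1/q_0)},\label{W2}\\
[mW_j]_Z\le C\,2^jU .\label{W3}
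\end{gather}
Indeed, by H\"older's inequality and \eqref{hyp} with $\sigma=\tau$, the mean of $F$ over $(t,t+\sigma_j)\times B(x,\varrho)$ is at most $C\bigl(w^{\gamma'}2^{-j}(1+r/\varrho)^d\bigr)^{1/q_0}$. The choices $\varrho=\varrho(\sigma_j)$ and $\varrho=2r$ give \eqref{W1} and \eqref{W2}. Next, $W_j/\sigma_j$ is an average of translates of $F$ with time shifts in $(0,\tau)$. Hence $[W_j^{q_0}]_Z\le C\sigma_j^{q_0}w^{\gamma'}$. Together with $[m^{1+\alpha}]_Z\le Cw^{\gamma'}$ this gives \eqref{W3}.

Let $\lambda_0\in(0,1)$ be a number to be fixed later. From now on, ``$\Lambda$ large'' means larger than a number depending on the data and $\lambda_0$, while $C$ and $c$ do not depend on $\lambda_0$. For $\lambda\ge\lambda_0$ take $\theta=c\lambda^{1/\gamma'}$ with a sufficiently small $c$. For $\Lambda$ large and all such $\lambda$ we obtain
\begin{equation}\label{ub}
u\le\tfrac12\lambda U+C\sum_{j\le0}W_j\qquad\hbox{on }[0,2\tau]\times\R^d .
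\end{equation}
With $\lambda=\lambda_0$, this and \eqref{W2} show that for $\Lambda$ large
\begin{equation}\label{u0}
[u(0)]_{B(x_0,2r)}\le\lambda_0U .
\end{equation}

\step{III. (The distribution of $u$ with respect to $m$)}

Let $\lambda\ge\lambda_0$. By \eqref{ub}, at every point of $Z$ where $u>\lambda U$ there is $j\le0$ with $W_j>c\,2^{j\nu}\lambda U$. Since $\nu<1-1/q_0$, it follows from \eqref{W1} that this $j$ satisfies
$$
\lambda/\eta\le C\bigl(1+\theta^{-1}2^{-j\kappa}\bigr)^{d/q_0}.
$$
For $\Lambda$ large the left-hand side is large, and hence $\theta2^{j\kappa}\le C(\eta/\lambda)^{q_0/d}$. In other words,
\begin{equation}\label{jrange}
2^{j(1-\nu)}\le C\eta^{k_1}\lambda^{-k},\qquad k_1=\frac{(1-\nu)q_0}{\kappa d}.
\end{equation}
By \eqref{W3} and Chebyshev's inequality, the mean over $Z$ of $m\,1_{\{W_j>c2^{j\nu}\lambda U\}}$ is at most $C2^{j(1-\nu)}/\lambda$. Summing over the indices allowed by \eqref{jrange}, we get
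$$
[m\,1_{\{u>\lambda U\}}]_Z\le C\eta^{k_1}\lambda^{-1-k},\qquad\lambda\ge\lambda_0 .
$$
By \eqref{kdef} we have $1+k>\gamma$. Integrating against $\gamma\lambda^{\gamma-1}d\lambda$ and using \eqref{mass}, we conclude that for $\Lambda$ large
\begin{equation}\label{mu}
[mu^\gamma]_Z\le\bigl(C\lambda_0^\gamma+C\eta^{k_1}\lambda_0^{\gamma-1-k}\bigr)U^\gamma\le C\lambda_0^\gamma U^\gamma .
\end{equation}

\step{IV. (The local energy inequality)}

Let $\chi\ge0$ be a smooth function supported in $[0,2\tau)\times B(x_0,2r)$ and equal to $1$ on $[0,\tau]\times B(x_0,r)$, with $\chi\le1$, $|\nabla\chi|\le C/r$ and $|\partial_t\chi|+|\Delta\chi|\le C/\tau$. Testing the equation for $m$ with $\chi u$ on $\R^d$, we have
\begin{multline*}
\int_Z\chi m\,\cL u=\int_{\R^d}\chi(0)m_0u(0)\\
+\int_Zm\Bigl(u\,(\partial_t\chi+\Delta\chi-H_p\cdot\nabla\chi)+2\nabla u\cdot\nabla\chi\Bigr).
\end{multline*}
By H\"older's inequality, \eqref{hyp}, \eqref{mass} and \eqref{mu},
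$$
[mu]_Z\le C\lambda_0U,\qquad [mu|H_p|]_Z\le C\lambda_0Uw,\qquad [m|\nabla u|]_Z\le Cw^{\gamma'-1}.
$$
Divide the identity by $\tau r^d$ and use \eqref{Lu} and \eqref{u0}. We get
$$
[e]_{(0,\tau)\times B(x_0,r)}\le Cw^{\gamma'}\Bigl(\lambda_0+\frac1{wr}\Bigr)\le Cw^{\gamma'}(\lambda_0+\Lambda^{-2}).
$$
Fixing first $\lambda_0$ small and then $\Lambda_0$ large proves \eqref{claim}.

Thus \eqref{hyp} holds with $\Lambda=\Lambda_0$. For $0<\tau\le T$, H\"older's inequality and \eqref{eps} give
$$
[F]_{(0,\tau)\times B(x,\sqrt\tau)}\le C\Bigl(\bigl(r(\tau)/\sqrt\tau\bigr)^dw(\tau)^{\gamma'}\Bigr)^{1/q_0}\le C\tau^{-\gamma'/2+\delta}.
$$
It remains to use $P_\tau\le CP_{2\tau}A_{\sqrt\tau}$.
\end{proof}

In the quadratic case we also need a modulus of continuity at a single time.

\begin{lemma}\label{mod}
Let $\gamma=2$, $t\in[0,T)$, $M>0$ and $\delta\in(0,1]$. Suppose that
$$
\int_0^\tau P_sF(t+s)\,ds\le M\tau^\delta\qquad\hbox{on }\T\hbox{ for all }\tau\le T-t .
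$$
Then $u(t)\le C$, and $|u(t,x)-u(t,y)|\le C|\log\varrho|^{-1/2}$ whenever $|x-y|\le\varrho\le1/2$. Here $C$ depends only on the data, $M$ and $\delta$.
\end{lemma}
\begin{proof}
By \eqref{upper}, $P_\tau u(t+\tau)\le C$ for $0\le\tau\le T-t$. By \eqref{duh} and $u\ge1$,
\begin{equation}\label{carl}
\int_0^{T-t}P_s|\nabla u|^2(t+s)\,ds\le C .
\end{equation}
Fix $\lambda$ with $H(x,p)\le\lambda(1+|p|^2)$. Then
$$
(\partial_t+\Delta)\exp(-\lambda u)=\lambda\exp(-\lambda u)\bigl(\lambda|\nabla u|^2-H+F\bigr)\ge-C .
$$
For a number $a\in[1,C]$ put $D=P_\tau|u(t+\tau)-a|$. From \eqref{duh} and the last inequality we get
$$
u(t)\le a+D+M\tau^\delta,\qquad \exp(-\lambda u(t))\le\exp(-\lambda a)+\lambda D+C\tau .
$$
Hence $|u(t)-a|\le C(D+\tau^\delta)$ on $\T$. It suffices to find $a$ and $\tau\le\varrho$ with $D(x)+D(y)\le C|\log\varrho|^{-1/2}$.

If $T-t\le\varrho$, take $\tau=T-t$ and $a=u_T(x)$. Then $D(x)+D(y)\le C\sqrt\varrho$. Otherwise \eqref{carl} provides $\tau\in[\varrho^2,\varrho]$ with
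$$
\tau P_\tau|\nabla u|^2(t+\tau)(x)\le C/|\log\varrho| .
$$
Take $a=P_\tau u(t+\tau)(x)$. The Gaussian Poincar\'e inequality gives $P_\tau|u(t+\tau)-a|^2(x)\le C/|\log\varrho|$. The Gaussian measure with mean $y$ and covariance $2\tau I$ has a density with respect to the one with mean $x$, and the $L^2$-norm of this density is $\exp(|x-y|^2/(4\tau))\le2$. The Cauchy--Schwarz inequality now gives the required bound for $D(x)$ and $D(y)$.
\end{proof}

\begin{lemma}\label{init}
Let $\phi=u(0)$. For every $\varepsilon\in(0,1)$,
$$
\int\jb{\nabla\phi}^{3\gamma-2}\le\varepsilon\int\jb{\nabla\phi}^{\gamma-2}|D^2\phi|^2+C(\varepsilon).
$$
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{osc}
\inf_{a\in\R}\,[|\phi-a|]_{B(x,\varrho)}\le\omega(\varrho)\varrho^{2-\gamma'},\qquad 0<\varrho\le1/2,
\end{equation}
where $\omega$ depends only on the data and $\omega(\varrho)\to0$ as $\varrho\to0$.

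Let $\gamma=2$. Summing the estimate of Lemma~\ref{layer} over dyadic intervals, we get $\int_0^\tau P_sF(s)\,ds\le C\tau^\delta$. So Lemma~\ref{mod} applies with $t=0$ and gives \eqref{osc}.

Let $\gamma<2$. We may assume that $\delta<\gamma'/2-1$. By \eqref{upper},
$$
0\le A_\varrho\phi\le C+C\int_0^TP_{s+\varrho^2}F(s)\,ds .
$$
The part of the integral where $s+\varrho^2\ge T/2$ is bounded by Lemma~\ref{energy}. Split the rest according to the dyadic size of $s+\varrho^2$. By Lemma~\ref{layer} it is at most $C\sum_{j\ge1}(2^j\varrho^2)^{1-\gamma'/2+\delta}$. This gives \eqref{osc} with $\omega(\varrho)=C\varrho^{2\delta}$.

Now put $V=\jb{\nabla\phi}^{(\gamma-2)/2}\nabla\phi$, so that $|\nabla V|^2\le\jb{\nabla\phi}^{\gamma-2}|D^2\phi|^2$. Let
$$
h=\sup_{\varrho\le1/2}\bigl(A_\varrho|\nabla V|^{2/\gamma}\bigr)^{\gamma/2}.
$$
Since $\gamma>1$, the maximal theorem gives $\|h\|_2\le C\|\nabla V\|_2$. Integration along segments gives
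$$
[|V-V(x)|^{2/\gamma}]_{B(x,\varrho)}\le(\varrho h(x))^{2/\gamma}.
$$
The inverse of the map $p\mapsto\jb p^{(\gamma-2)/2}p$ has at a point $z$ a derivative of norm at most $C\jb z^{2/\gamma-1}$. Hence, if $\lambda=|\nabla\phi(x)|\ge1$, then
$$
|\nabla\phi-\nabla\phi(x)|\le C\lambda^{1-\gamma/2}|V-V(x)|+C|V-V(x)|^{2/\gamma}.
$$
Compare $\nabla\phi(x)$ with the mollification of $\nabla\phi$ at scale $\varrho$, and estimate the latter by integration by parts and \eqref{osc}. We obtain
$$
\lambda\le C\omega(\varrho)\varrho^{1-\gamma'}+C\lambda^{1-\gamma/2}\varrho h(x)+C(\varrho h(x))^{2/\gamma}.
$$
Take $\varrho=\varepsilon\lambda^{1-\gamma}$. Then $\varrho^{1-\gamma'}=\varepsilon^{1-\gamma'}\lambda$, so for $\lambda\ge C(\varepsilon)$ the first term on the right is at most $\lambda/2$. In that case $\varrho h(x)\ge c\lambda^{\gamma/2}$, that is, $\lambda^{3\gamma-2}\le C\varepsilon^2h(x)^2$. Integrating and renaming $\varepsilon$ completes the proof.
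\end{proof}

The next lemma is an estimate for the Hamilton--Jacobi equation alone. For $\gamma<2$ the way it depends on the norm of $F$ will be important.

\begin{lemma}\label{grad}
Let $1<q\le\infty$, $q\gamma'>d$ and $\sup_t\|F(t)\|_q\le\Phi$, where $\Phi\ge1$. There is $\Lambda\ge1$, depending only on the data, $q$ and $\Phi$, such that the function $h_\Lambda=(|\nabla u|-\Lambda)_+^\gamma$ satisfies
$$
\sup_t\|h_\Lambda(t)\|_q\le\Phi .
$$
If $q>d/2$, then $u\le C\Phi$. If $q>d/2$ and $\gamma<2$, then one can take $\Lambda^{2-\gamma}=C\Phi$. Here $C$ depends only on the data and $q$.
\end{lemma}
\begin{proof}
The bound $u\le C\Phi$ for $q>d/2$ follows from \eqref{upper}. For $\Lambda\ge1$ put $\ell=\varepsilon\Lambda^{1-\gamma}$ with $\varepsilon\in(0,1)$, and let $\tau=\min\{\ell^2,T-t\}$. Since $0\le H\le C(\Lambda^\gamma+h_\Lambda)$, formula \eqref{duh} gives
$$
|\nabla u(t)|\le|\nabla P_\tau u(t+\tau)|+C\varepsilon\Lambda+C\int_0^\tau s^{-1/2}P_{2s}(F+h_\Lambda)(t+s)\,ds .
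$$
Fix $\varepsilon$ so that the second term is at most $\Lambda/2$.

We claim that the first term is at most $\Lambda/2$ for all $\Lambda\ge\Lambda_1$, where $\Lambda_1$ depends only on the data, $q$ and $\Phi$. If $t+\tau=T$, this term is at most $\max|\nabla u_T|$. Suppose that $t+\tau<T$, so that $\tau=\ell^2$. If $\gamma=2$, then $q>d/2$, and Lemma~\ref{mod} applies at every time with $M=C\Phi$ and $\delta=1-d/(2q)$. Hence the term is $o(1/\ell)$ as $\ell\to0$, uniformly in $t$ and $x$. If $\gamma<2$, then by \eqref{upper} it is at most
$$
C\Phi\ell^{-1}\Bigl(1+\int_0^T(s+\ell^2)^{-d/(2q)}ds\Bigr),
$$
which is $o(\ell^{1-\gamma'})$ because $\max\{2,d/q\}<\gamma'$. Since $\ell^{1-\gamma'}=\varepsilon^{1-\gamma'}\Lambda$, the claim follows in both cases. If $\gamma<2$ and $q>d/2$, the last bound is at most $C\Phi\Lambda^{\gamma-1}$, so we can take $\Lambda_1^{2-\gamma}=C\Phi$.

Put $y(\Lambda)=\sup_t\|h_\Lambda(t)\|_q$ and $\vartheta=1-d/(q\gamma')>0$. Taking the norm of $(|\nabla u|-\Lambda)_+$ in $L^{\gamma q}$, we get
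$$
y(\Lambda)^{1/\gamma}\le C\ell^{\vartheta}\bigl(\Phi+y(\Lambda)\bigr),\qquad\Lambda\ge\Lambda_1 .
$$
So for $\Lambda\ge\Lambda_1$ the equality $y(\Lambda)=\Phi$ implies $\Lambda^{\gamma\vartheta}\le C_1\Phi$. The function $y$ is continuous and vanishes for large $\Lambda$. Therefore $y(\Lambda)<\Phi$ whenever $\Lambda\ge\Lambda_1$ and $\Lambda^{\gamma\vartheta}>C_1\Phi$. Finally, if $q>d/2$, then $\gamma\vartheta=\gamma-(\gamma-1)d/q>2-\gamma$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{smooth}
Under the assumptions of Lemma~\ref{grad}, the functions $u$, $m$ and $1/m$ are bounded in every space $C^k([0,T]\times\T)$. The bounds depend only on $k$, $q$, $\Phi$, the data, and bounds for the derivatives of $H$, $f$, $m_0$, $u_T$ on compact subsets of their domains of smoothness.
\end{lemma}
\begin{proof}
We use the following consequence of the Harnack inequality of Aronson and Serrin \cite{AS}. Let $s>\max\{d,2\}$ and $\sup_t\|B(t)\|_s\le M$. Then every positive weak solution to $\partial_t\rho=\Delta\rho+\dv(\rho B)$ on $\R\times\T$ satisfies
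$$
\max\rho(t)\le C(d,s,M)\min\rho(t+1).
$$
By Lemma~\ref{grad}, the field $B=H_p$ has such a bound with $s=q\gamma'$. Extend $m$ to $t<0$ as $m_0$, with $B=-\nabla\log m_0$, and to $t>T$ by the heat flow, with $B=0$. Since $\int m(t)=1$, we obtain upper bounds for $m$ and $1/m$.

Hence $F$ is bounded, and Lemma~\ref{grad} with $q=\infty$ bounds $u$ and $\nabla u$. Thus $u$ solves the backward heat equation with a bounded right-hand side, and $m$ solves an equation with a bounded drift. The linear theory \cite{LSU} gives H\"older bounds for $\nabla u$ and $m$. Applying the Schauder estimates to the two equations in turn, we bound all derivatives.
\end{proof}

The last lemma contains two inequalities that hold at each fixed time. The first is the second order identity of Lasry and Lions before integration in $t$.

\begin{lemma}\label{fixed}
Let $E(t)=\int m\jb{\nabla u}^\gamma$. For every $t\in[0,T]$,
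\begin{gather}
c\,\cS-CE\le-\frac d{dt}\int\nabla u\cdot\nabla m=\int\bigl(\partial_tu\,\Delta m+\partial_tm\,\Delta u\bigr),\label{S}\\
\int\frac{|\Delta m|^2}m\le C\Bigl(\int\frac{|\partial_tm|^2}m+\cS+E\Bigr).\label{Dm}
\end{gather}
\end{lemma}
\begin{proof}
Let $B(t,x)=H_p(x,\nabla u(t,x))$, and let the subscript $i$ denote differentiation in $x_i$. Then
$$
B_i=H_{pp}\nabla u_i+H_{x_ip},\qquad \cL u_i=f'(m)m_i-H_{x_i},\qquad \cL^*m_i=\dv(mB_i).
$$
Apply \eqref{dual} and integrate the term $m_iH_{x_i}$ by parts. With summation over $i$, we get
\begin{multline*}
-\frac d{dt}\int u_im_i=\int f'(m)|\nabla m|^2\\
+\int m\bigl(H_{pp}\nabla u_i\cdot\nabla u_i+2H_{x_ip}\cdot\nabla u_i+H_{x_ix_i}\bigr).
\end{multline*}
Now \eqref{S} follows from (H1) and Young's inequality.

Let $\varphi=\log m$ and $I=\int m|D^2\varphi|^2$. The identity
$$
\int m|\nabla\varphi|^4=-\int m\bigl(|\nabla\varphi|^2\Delta\varphi+2D^2\varphi\nabla\varphi\cdot\nabla\varphi\bigr)
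$$
shows that $\int m|\nabla\varphi|^4\le CI$. Since $\Delta m/m=\Delta\varphi+|\nabla\varphi|^2$, it suffices to estimate $I$. The function $\psi=\Delta\varphi+\frac12|\nabla\varphi|^2$ satisfies $m\nabla\psi=\dv(mD^2\varphi)$ and $\int m\psi^2\le CI$. Testing the equation for $m$ with $\psi$ gives
$$
\int\psi\,\partial_tm=-\int m(\nabla\varphi+B)\cdot\nabla\psi=I+\int m\nabla\varphi_i\cdot B_i .
$$
Hence $I\le C\int|\partial_tm|^2/m+C\int m|\nabla B|^2$. Because $\gamma\le2$, the last integral is at most $C(\cS+E)$.
\end{proof}

\section{\sc Proofs of Theorems~\ref{th1}, \ref{th2} and Corollary~\ref{cor1}}

\begin{proof}[Proof of Theorem~\ref{th2}]
We use the normalization of Remark~\ref{norm} and write $Y=\partial_tu$ and $z=\partial_tm/m$. Differentiating \eqref{mfg} in $t$, we have
\begin{equation}\label{lin}
\cL Y=f'(m)\partial_tm,\qquad \cL^*\partial_tm=\dv(mH_{pp}\nabla Y).
\end{equation}
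Put $\mathcal A(t)=\int Y\partial_tm$. By \eqref{dual},
\begin{equation}\label{A}
\int_0^T\cQ\,dt=\mathcal A(0)-\mathcal A(T).
\end{equation}

\step{I. (The boundary terms)}

At $t=T$ we have $Y=\psi-f(m)$ and $\partial_tm=\dv(\nabla m+mB)$, where $\psi=H(x,\nabla u_T)-\Delta u_T$ and $B=H_p(x,\nabla u_T)$ are determined by the data. Thus
\begin{align*}
\mathcal A(T)&=\int m(\Delta\psi-B\cdot\nabla\psi)+\int f'(m)\nabla m\cdot(\nabla m+mB)\\
&\ge\frac12\int f'(m)|\nabla m|^2-C\int m^2f'(m)-C .
\end{align*}
Since $m^2f'(m)\le Cg^2$, inequality \eqref{sob2} gives
\begin{equation}\label{AT}
\mathcal A(T)\ge\frac14\int f'(m(T))|\nabla m(T)|^2-C .
\end{equation}

At $t=0$ let $\phi=u(0)$ and
$$
I_0=\int\jb{\nabla\phi}^{\gamma-2}|D^2\phi|^2,\qquad I_1=\int\jb{\nabla\phi}^{3\gamma-2}.
$$
Here $Y=-\Delta\phi+H-f(m_0)$ and $\partial_tm=\dv J$, where $J=\nabla m_0+m_0H_p$. By (H1),
\begin{gather*}
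|\partial_iJ-m_0H_{pp}\nabla\partial_i\phi|\le C\jb{\nabla\phi}^{\gamma-1},\\
|\partial_tm|\le C\jb{\nabla\phi}^{\gamma-2}|D^2\phi|+C\jb{\nabla\phi}^{\gamma-1}.
\end{gather*}
Two integrations by parts give $\int\Delta\phi\,\dv J=\sum_i\int\nabla\partial_i\phi\cdot\partial_iJ$. Therefore
$$
\mathcal A(0)\le-cI_0+C\int\Bigl(\jb{\nabla\phi}^{2\gamma-2}|D^2\phi|+\jb{\nabla\phi}^{2\gamma-1}\Bigr)\le-\frac c2I_0+CI_1 .
$$
By Lemma~\ref{init}, $\mathcal A(0)\le C-cI_0/4$. Together with \eqref{A} and \eqref{AT} this yields
\begin{equation}\label{Qbound}
\int_0^T\cQ\,dt+I_0+I_1+\int f'(m(T))|\nabla m(T)|^2\le C .
\end{equation}
Integrating \eqref{S} in time and using Lemma~\ref{energy}, we also get
$$
c\int_0^T\cS\,dt\le C\iint e-\int u(0)\Delta m_0+\int m(T)\Delta u_T\le C .
$$

\step{II. (The forward estimate)}

Let $J=\nabla m+mH_p$, now for all $t$. Then $\partial_tm=\dv J$, and by \eqref{lin}
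$$
\partial_t^2m=\dv\bigl(zJ+m\nabla z+mH_{pp}\nabla Y\bigr).
$$
The terms with $J$ cancel in the following computation:
\begin{align*}
\frac d{dt}\int mz^2&=\int\bigl(2z\,\partial_t^2m-z^2\partial_tm\bigr)=-2\int m\nabla z\cdot(\nabla z+H_{pp}\nabla Y)\\
&\le\frac12\int m|H_{pp}\nabla Y|^2\le C\cQ .
\end{align*}
In the last step we used $0\le H_{pp}\le KI$. At $t=0$ we have $\int mz^2\le C(I_0+I_1)$. By \eqref{Qbound},
\begin{equation}\label{Zbound}
\sup_t\int mz^2\le C .
\end{equation}
This completes the proof of (i).

\step{III. (The backward estimate)}

From now on $(d-4)\alpha<2$. Put
$$
q=2+1/\alpha=q_0+1,\qquad\Phi=\sup_t\|F(t)\|_q\ge1 .
$$
The assumption is equivalent to $q>d/2$, and also to $(d-2)q<dq_0$. So both Lemma~\ref{grad} and \eqref{sob1} apply with this $q$.

Recall that $u\ge1$. By the chain rule, \eqref{Lu} and \eqref{lin},
$$
\cL\Bigl(\frac{Y^2}u\Bigr)=2\frac Yu\cL Y-\frac{Y^2}{u^2}\cL u-2u\Bigl|\nabla\frac Yu\Bigr|^2
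\le\frac{(\cL Y)^2}{\cL u}\le C\frac{f'(m)^2|\partial_tm|^2}{f(m)} .
$$
Since $mf'(m)\le Cf(m)$, it follows from \eqref{dual} that
$$
-\frac d{dt}\int m\frac{Y^2}u\le C\cQ .
$$
At $t=T$ we have $\int mY^2/u\le C\int mF^2\le C\|F(T)\|_q^q$, and this is bounded by \eqref{sob1} and \eqref{Qbound}. Hence $\sup_t\int mY^2/u\le C$. By Lemma~\ref{grad} we have $u\le C\Phi$, so
\begin{equation}\label{Ybound}
\sup_t\int mY^2\le C\Phi .
\end{equation}

\step{IV. (The estimate at a fixed time)}

Fix $t\in[0,T]$. Note that $1/(2\alpha+1)+2/q=1$ and $\|m\|_{2\alpha+1}\le C\Phi^{1/\alpha}$. Thus H\"older's inequality gives
\begin{equation}\label{hold}
\int mh^2\le C\Phi^q\qquad\hbox{whenever }\ \|h\|_q\le\Phi .
\end{equation}
Let $G=\int m|\Delta u|^2$. We claim that
\begin{equation}\label{G}
G\le C\bigl(\Phi\,\cS+\Phi^q\bigr).
\end{equation}
For $\gamma=2$ this is clear. Let $\gamma<2$, and take $\Lambda$ from Lemma~\ref{grad} with $\Lambda^{2-\gamma}=C\Phi$. Where $|\nabla u|\le2\Lambda$, we have $|\Delta u|^2\le C\Phi\jb{\nabla u}^{\gamma-2}|D^2u|^2$. Where $|\nabla u|>2\Lambda$, the Hamilton--Jacobi equation gives $|\Delta u|\le|Y|+F+Ch_\Lambda$. So \eqref{G} follows from \eqref{Ybound} and \eqref{hold}.

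The same equation, \eqref{Ybound} and \eqref{hold} give
$$
E\le C\int mH=C\int m(F+Y+\Delta u)\le C\bigl(\Phi^{q/2}+G^{1/2}\bigr).
$$
Now apply the Cauchy--Schwarz inequality to the right-hand side of \eqref{S}, and use \eqref{Dm}, \eqref{Zbound} and \eqref{Ybound}. We get
$$
\cS\le CE+C\Phi^{1/2}(1+\cS+E)^{1/2}+CG^{1/2}.
$$
Since $q>2$ and $\Phi\ge1$, Young's inequality and \eqref{G} lead to
$$
\cS\le C\bigl(\Phi^{q/2}+G^{1/2}\bigr)\le C\Phi^{q/2}+C(\Phi\,\cS)^{1/2}.
$$
Hence $\cS(t)\le C\Phi^{q/2}$ for all $t$. On the other hand, \eqref{sob1} gives
$$
\Phi^{q-1}\le C\bigl(1+\sup_t\cS(t)\bigr)\le C\Phi^{q/2}.
$$
As $q-1>q/2$, we conclude that $\Phi\le C$. Together with the bounds for $\cS$ and $\int mY^2$ this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} and Corollary~\ref{cor1}]
For $d\le4$ the first condition in \eqref{range} holds for all $\alpha$. So we only assume \eqref{range}.

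\step{I. (A priori bounds)}

Let $(u,m)$ be a smooth solution. If $(d-4)\alpha<2$, then Theorem~\ref{th2}(ii) bounds $\sup_t\|F(t)\|_q$ for $q=2+1/\alpha$, and $q\gamma'\ge2q>d$.

Otherwise $d\ge5$ and $(d-1-\gamma')\alpha<\gamma'$. By Theorem~\ref{th2}(i) and Remark~\ref{sob}, the function $g$ is bounded in $W^{1,2}((0,T)\times\T)$. The trace theorem bounds $\sup_t\|g(t)\|_{2d/(d-1)}$. Hence $\sup_t\|F(t)\|_q$ is bounded for $q=q_0d/(d-1)$, and the assumption says precisely that $q\gamma'>d$.

In both cases Lemma~\ref{smooth} bounds $u$, $m$, $1/m$ and all their derivatives.

\step{II. (Existence)}

For $\theta\in[0,1]$ consider \eqref{mfg} with the same $f$ and with $H$, $m_0$, $u_T$ replaced by
$$
\theta H(x,p)+(1-\theta)\jb p^\gamma,\qquad \theta m_0+1-\theta,\qquad\theta u_T .
$$
The assumptions hold uniformly in $\theta$. Let $\Theta$ be the set of all $\theta$ for which a smooth solution exists. It contains $0$, with $m=1$ and $u=(f(1)-1)(T-t)$. By step I and the Arzel\`a--Ascoli theorem it is closed.

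To see that $\Theta$ is open, regard the system and its boundary conditions as an equation for $(u,m)$, $m>0$, in the parabolic H\"older space $C^{1+a/2,\,2+a}$, where $0<a<1$. Its linearization at a solution is
$$
(\phi,\rho)\mapsto\bigl(\cL\phi-f'(m)\rho,\ \cL^*\rho-\dv(mH_{pp}\nabla\phi),\ \phi(T),\ \rho(0)\bigr).
$$
Without the compact term $f'(m)\rho$ this operator is triangular, and it is invertible by the Schauder theory. So it is a Fredholm operator of index zero. If $(\phi,\rho)$ lies in its kernel, then \eqref{dual} gives
$$
\iint\bigl(f'(m)\rho^2+mH_{pp}\nabla\phi\cdot\nabla\phi\bigr)=0 .
$$
Hence $\nabla\phi=0$, then $\rho=0$, and then $\phi=0$. The implicit function theorem gives solutions for nearby $\theta$, and they are smooth by the Schauder theory. Thus $\Theta=[0,1]$.

\step{III. (Optimality and uniqueness)}

Let $(u,m)$ be a classical solution to \eqref{mfg}, and put $v=-H_p(x,\nabla u)$ and $\mu_t=m(t)\,dx$. Testing the equation for an admissible pair $(\widetilde v,\sigma)$ with $u$, we obtain
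\begin{gather*}
J_m(\widetilde v,\sigma)=\int m_0u(0)+\iint\Gamma(\widetilde v)\,d\sigma_t\,dt,\\
\Gamma(\widetilde v)=L(x,\widetilde v)+\widetilde v\cdot\nabla u+H(x,\nabla u).
\end{gather*}
Here $\Gamma(\widetilde v)\ge0$, with equality exactly where $\widetilde v=v$. So $(v,\mu)$ solves {\bf (P)}.

Now let $(u,m)$ be the smooth solution from step II, and let $(\widetilde v,\widetilde\mu)$ be any solution to {\bf (P)}, with density $\widetilde m$. Its cost is finite and $L$ is bounded below, so $\widetilde mf(\widetilde m)$ and $f(\widetilde m)$ are integrable. By optimality,
\begin{align*}
0&\ge J_{\widetilde m}(\widetilde v,\widetilde\mu)-J_{\widetilde m}(v,\mu)\\
&=\iint\Gamma(\widetilde v)\widetilde m+\iint\bigl(f(\widetilde m)-f(m)\bigr)(\widetilde m-m).
\end{align*}
Both integrands are nonnegative, so $\widetilde v=v$ almost everywhere with respect to $\widetilde\mu_t\,dt$. Thus $\widetilde\mu$ and $\mu$ solve the same linear Cauchy problem with a smooth drift, and $\widetilde\mu=\mu$. In particular, all classical solutions to \eqref{mfg} have the same $m$, and by the maximum principle they have the same $u$.

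Finally, since $v$ is smooth, the stochastic equation in Corollary~\ref{cor1} has a unique strong solution. By It\^o's formula its laws solve the same linear Cauchy problem, so they coincide with $\mu_t$.
\end{proof}

\end{document}
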